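\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\VaR}{\mathrm{VaR}}
\newcommand{\ex}{\mathrm{ex}}

\title{Dynamic Programming over Risk Levels Characterizes Value-at-Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal Value-at-Risk (VaR) of a Markov decision process obeys a Bellman equation once the risk level is added to the state. The analogous equations proposed for Conditional VaR and Entropic VaR are false. We determine which law-invariant, monotone, cash-additive and positively homogeneous risk measures admit such an equation. The set of risk levels and the Bellman operator are arbitrary, and neither convexity nor continuity in the probabilities is assumed. Over randomized policies, the solutions are exactly the quantiles, the mean, and the maximum of a quantile and the mean. Over deterministic policies, the mean may be replaced by any supremum of risk-seeking distortion measures. Hence a measure that values even one lottery below its mean has a risk-level Bellman equation if and only if it is a VaR. Outside these lists, every recursion has an error bounded away from zero. Without homogeneity, we show that Bellman equations for continuous risk measures store exactly the information of an expected-utility dynamic program.
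\end{abstract}

\section{Introduction}

A static risk measure is applied once, to the total reward of a Markov decision process (MDP). Such objectives are easy to interpret, but most of them obey no Bellman equation on the original state space. A long line of work tries to restore the equation by adding the risk level to the state. One tabulates the optimal value $v_t(s,\alpha)$ for all states $s$ and levels $\alpha$, and seeks a rule that produces the table at time $t$ from the table at time $t+1$.

For Value-at-Risk (VaR) this program has succeeded. The equation was proposed in \cite{LZB}, corrected in \cite{HDGP}, used for Q-learning in \cite{Hau25}, and extended to Borel spaces by Chen, Delage and Wang \cite{CDW}. For coherent risk measures it has not. Building on the decomposition in \cite{PP}, Chow et al.\ \cite{Chow} gave a widely used equation for Conditional Value-at-Risk (CVaR). Hau et al.\ \cite{HDGP} showed that this equation, and one proposed for Entropic VaR (EVaR), return wrong optimal values. Godbout and Durand \cite{GD} then showed that a single risk-dependent policy need not be optimal at all CVaR levels.

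These counterexamples concern particular formulas and particular measures. They leave open whether another operator, a richer set of levels, or another risk measure could succeed. Is VaR the first of many examples, or is it isolated? We prove that it is isolated among positively homogeneous risk measures, a class that contains all law-invariant coherent measures and all distortion measures.

\subsection{Our Contributions}

Call a homogeneous risk measure \emph{decomposable} if it belongs to some family of such measures whose optimal values satisfy some Bellman equation (Definition \ref{def:bellman}).
\begin{itemize}
\item We classify the decomposable measures. For randomized policies, the class used in \cite{CDW,HDGP}, they are exactly
\[
V\qquad\text{and}\qquad \max\{V,\E\},\qquad V\text{ a quantile}
\]
(Theorem \ref{thm:rand}). The mean is the second case with $V$ the worst outcome. For deterministic policies, $\E$ may be replaced by any supremum of concave distortion measures (Theorem \ref{thm:det}). In both settings, \emph{the quantiles are the only decomposable measures that value some lottery below its mean}.

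\item We show that a family whose Bellman equation is approximate gains nothing: a measure that lies in families with arbitrarily accurate recursions is decomposable (Theorem \ref{thm:cond}).

\item As an application, we treat measures that value some two-outcome lottery below its mean. For these, the impossibility persists when the table may hold any quantities that transform like amounts of money (Theorem \ref{thm:equi}). This covers every coherent measure except the mean and the worst case, and also smoothed versions of VaR.

\item Without homogeneity, we prove that the table of any Bellman equation for continuous risk measures and randomized policies is equivalent to a table of optimal expected utilities (Theorem \ref{thm:utility}).
\end{itemize}

Section \ref{sec:prelim} gives the definitions. Section \ref{sec:cond} reduces decomposability to a closure property under conditioning. Sections \ref{sec:det} and \ref{sec:rand} prove the two classifications. Section \ref{sec:app} contains the application, Section \ref{sec:beyond} drops homogeneity, and Section \ref{sec:concl} concludes.

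\subsection{Related Literature}

The closest characterizations concern a \emph{single} functional, with no risk level in the state. Kupper and Schachermayer \cite{KS} showed that, under mild conditions, the law-invariant time-consistent risk measures are entropic. Marthe, Garivier and Vernade \cite{MGV} showed that the Wasserstein-continuous functionals optimizable by distributional dynamic programming are equivalent to linear or exponential utilities. See \cite{Ben} for related results on uncertain transition kernels. VaR fails these tests. It passes ours because its level may change along the trajectory.

A different method adds the accumulated reward to the state. It solves expected-utility problems \cite{BR} and, with an outer optimization, the CVaR problem \cite{BO}. Our negative results do not affect that method, since its table does not consist of homogeneous risk measures.

Quantiles have been characterized by invariance under monotone transformations \cite{Chambers,FLW} and, together with the mean, by elicitability among distortion measures \cite{KP}. The characterization below uses neither assumption.

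Two ideas come from decision theory. Our notion of a conditional is a form of the dynamically consistent updating of Machina \cite{Machina89} and of Hanany and Klibanoff \cite{HK}, in which conditional preferences may depend on the original plan. The utilities in Section \ref{sec:beyond} are local utilities in the sense of \cite{Machina82}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notations:} Let $\cP$ be the set of finitely supported probability measures on $\R$, and $\cP(Z)$ those supported in $Z$. A \emph{menu} is a nonempty finite subset of $\cP$. Random variables represent rewards and take finitely many values. For $\rho:\cP\to\R$, we write $\rho[X]$ for the value of $\rho$ at the law of $X$. We write $\delta_z$ for a Dirac measure, $e_i$ for a unit vector, $a\vee b=\max\{a,b\}$, and $z_\pm=(\pm z)\vee0$.

\subsection{Risk Measures}

Let $\cR$ be the set of maps $\rho:\cP\to\R$ such that
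\begin{enumerate}[label=(R\arabic*)]
\item $\rho[X]\le\rho[Y]$ whenever $X\le Y$;
\item $\rho[\lambda X+c]=\lambda\rho[X]+c$ for all $\lambda>0$ and $c\in\R$.
\end{enumerate}
Every $\rho\in\cR$ respects first-order stochastic dominance, is $1$-Lipschitz in the supremum norm, and satisfies $\min X\le\rho[X]\le\max X$. By Tychonoff's theorem, $\cR$ is compact under pointwise convergence. We call $\rho$ \emph{coherent} if also $\rho[X+Y]\ge\rho[X]+\rho[Y]$. We call it \emph{quasiconvex in law} if $\rho(p\mu+(1-p)\nu)\le\rho(\mu)\vee\rho(\nu)$ for all $\mu,\nu\in\cP$ and $p\in(0,1)$.

A \emph{distortion} is a non-decreasing function $g$ on $[0,1]$ with $g(0)=0$ and $g(1)=1$. It defines $\rho_g\in\cR$ by
\begin{equation}\label{eq:choquet}
\rho_g[X]:=\int_0^\infty g(\Prob[X>z])\,dz-\int_{-\infty}^0\bigl(1-g(\Prob[X>z])\bigr)\,dz .
\end{equation}
For fixed $X$, this is an affine function of finitely many values of $g$. If $g$ is concave, then $g(t)\ge t$, and so $\rho_g\ge\E$.

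If $g$ is $\{0,1\}$-valued, we call $\rho_g$ a \emph{quantile}. In that case
\[
\rho_g[X]=\max\{z: g(\Prob[X\ge z])=1\}.
\]
The quantiles are the measures $\VaR_\alpha[X]=\sup\{z:\Prob[X<z]\le\alpha\}$, $\alpha\in[0,1)$, and their lower versions $\sup\{z:\Prob[X<z]<\alpha\}$, $\alpha\in(0,1]$. They include $\min X$ and $\max X$. Quantiles and the mean are quasiconvex in law.

\subsection{Risk-Level Bellman Equations}

A \emph{finite model} has finitely many states and actions, a transition kernel $Q$, a horizon $T$, running rewards $r_t(s,a)$ and a terminal reward $r_T(s)$. Discounting amounts to rescaling the rewards, so we omit it. Policies are history-dependent, and we work with one of two classes: deterministic or randomized. Starting from $S_t=s$, put
\[
v_t(s,\rho):=\sup_\pi\ \rho\Bigl[\sum_{k=t}^{T-1}r_k(S_k,A_k)+r_T(S_T)\Bigr].
\]

\begin{defn}\label{def:bellman}
Let $\Theta$ be any set, whose elements we call risk levels. A \emph{recursion} is any map $\B$ that takes a number $r$ and a finite list of pairs $(p_i,f_i)$, with $p_i$ positive probabilities and $f_i:\Theta\to\R$, and returns a function $\Theta\to\R$. In a finite model it generates $\hat v_T(s,\theta):=r_T(s)$ and
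\begin{equation}\label{eq:rec}
\hat v_t(s,\theta):=\max_{a}\ \B\Bigl(r_t(s,a);\,\bigl(Q(s'|s,a),\,\hat v_{t+1}(s',\cdot)\bigr)_{s'}\Bigr)(\theta),
\end{equation}
where $s'$ runs over the possible successors, in a fixed order of the states.

A family $(\rho_\theta)_{\theta\in\Theta}$ \emph{has a Bellman equation} if some recursion gives $\hat v_t(s,\theta)=v_t(s,\rho_\theta)$ for all $t,s,\theta$ in every finite model. A measure $\rho\in\cR$ is \emph{decomposable} if it belongs to a family in $\cR$ that has a Bellman equation.
\end{defn}

The VaR equation of \cite{HDGP,CDW} has the form \eqref{eq:rec} with $\Theta=[0,1)$, and so does the CVaR equation of \cite{Chow}. We require no regularity of $\B$. Since finite models are Borel models, our negative results apply to Borel spaces as well.

A \emph{test model} is a finite model with $T\le2$, zero running rewards, and terminal rewards in $[0,1]$. The \emph{error of $\B$ at $\theta$ for $\rho$} is the supremum of $|\hat v_0(s,\theta)-v_0(s,\rho)|$ over test models and states $s$. A family \emph{has a recursion of error $\varepsilon$} if a single $\B$ has error at most $\varepsilon$ at $\theta$ for $\rho_\theta$, for every $\theta$.

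\section{Conditioning Theorem}\label{sec:cond}

In this section we remove the operator $\B$ from the problem.

\begin{defn}
Let $\rho\in\cR$, $p\in(0,1)$ and $\mu,\nu\in\cP$. A \emph{conditional} of $\rho$ at $(p,\mu,\nu)$ is a measure $\sigma\in\cR$ such that, for all $\mu'\in\cP$,
\begin{equation}\label{eq:cond}
\sigma(\mu')\ge\sigma(\mu)\quad\Longrightarrow\quad\rho(p\mu'+(1-p)\nu)\ge\rho(p\mu+(1-p)\nu).
\end{equation}
A set $\cG\subseteq\cR$ is \emph{stable} if each member has a conditional in $\cG$ at every $(p,\mu,\nu)$.
\end{defn}

We use two kinds of models. In $M_1(K)$ there is one stage, and the actions produce the terminal reward laws in the menu $K$. Each possible reward has its own terminal state, and these states are listed in decreasing order. In $M_2(K,p,\nu)$, the only initial action leads with probability $p$ to a state offering the menu $K$, and otherwise to a state offering only $\nu$.

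Given a recursion, let $\hat\rho_\theta(\mu)$ be its output in $M_1(\{\mu\})$. By \eqref{eq:rec}, its output in $M_1(K)$ is $\max_K\hat\rho_\theta$. Its output in $M_2(K,p,\nu)$ depends on $K$ only through the function $\theta\mapsto\max_K\hat\rho_\theta$.

\begin{lemma}\label{lem:menu}
Suppose that $\B$ has error at most $\varepsilon$ at $\theta_0$ for $\rho$. Let $\mu$, $\nu$ and the laws in a menu $K$ be supported in $[0,1]$.
\begin{enumerate}[label=(\roman*)]
\item $|\hat\rho_{\theta_0}(\mu)-\rho(\mu)|\le\varepsilon$, and the optimal $\rho$-value of $M_1(K)$ is at most $\max_K\rho+2\varepsilon$.
\item If $\hat\rho_\theta(\mu)\le\max_K\hat\rho_\theta$ for all $\theta\in\Theta$, then for every $p\in(0,1)$,
\[
\rho(p\mu+(1-p)\nu)\le\max_{\mu'\in K}\rho(p\mu'+(1-p)\nu)+4\varepsilon .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply the error bound to $M_1(\{\mu\})$, and then to $M_1(K)$.

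(ii) The recursion has the same output in $M_2(K\cup\{\mu\},p,\nu)$ and in $M_2(K,p,\nu)$, so their optimal values differ by at most $2\varepsilon$. The first value is at least the left-hand side. The second model has the same attainable laws as $M_1(\{p\mu'+(1-p)\nu:\mu'\in K\})$, to which (i) applies.
\end{proof}

\begin{thm}\label{thm:cond}
Fix either policy class. For $\rho\in\cR$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\rho$ is decomposable.
\item For every $\varepsilon>0$, $\rho$ belongs to a family in $\cR$ that has a recursion of error $\varepsilon$.
\item $\rho$ belongs to a stable set, all of whose members are quasiconvex in law if the policies are randomized.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (a) implies (b).

\textbf{(b) implies (c).} Let $\cG_\varepsilon$ be the union of all families in $\cR$ that have a recursion of error $\varepsilon$. Put $\cG:=\bigcap_{\varepsilon>0}\overline{\cG_\varepsilon}$. This compact set contains every measure satisfying (b). We show that it is stable.

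Fix $\rho\in\cG$ and $(p,\mu,\nu)$. Let $D$ be the set of $\mu'$ with
\[
\rho(p\mu'+(1-p)\nu)<\rho(p\mu+(1-p)\nu).
\]
If $D$ is empty, any $\sigma$ is a conditional. Otherwise, take a menu $K\subseteq D$. We claim that some $\sigma\in\cG$ satisfies $\sigma(\mu)\ge\max_K\sigma$.

By (R2), we may assume that $\mu$, $\nu$ and the laws in $K$ are supported in $[0,1]$. Let $\delta>0$ be the smallest gap in the inequality above over $\mu'\in K$. For $\varepsilon<\delta/8$, choose a member of $\cG_\varepsilon$ so close to $\rho$ that its gaps exceed $4\varepsilon$, and consider its family and recursion. Lemma \ref{lem:menu}(ii) gives a level $\theta$ with $\hat\rho_\theta(\mu)>\max_K\hat\rho_\theta$. By Lemma \ref{lem:menu}(i), $\rho_\theta(\mu)\ge\max_K\rho_\theta-2\varepsilon$, and $\rho_\theta\in\cG_\varepsilon$. A cluster point of these measures as $\varepsilon\downarrow0$ proves the claim.

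By compactness, a single $\sigma\in\cG$ satisfies $\sigma(\mu')\le\sigma(\mu)$ for all $\mu'\in D$. Now let $\sigma(\mu')\ge\sigma(\mu)$. The translate of $\mu'$ by any $\eta>0$ has $\sigma$-value above $\sigma(\mu)$, so it is not in $D$. Letting $\eta\downarrow0$ gives $\mu'\notin D$, which is \eqref{eq:cond}.

For randomized policies, every mixture of $\mu$ and $\nu$ is attainable in $M_1(\{\mu,\nu\})$. By Lemma \ref{lem:menu}(i), members of $\overline{\cG_\varepsilon}$ are quasiconvex in law up to $2\varepsilon$ on $\cP([0,1])$. With (R2), members of $\cG$ are quasiconvex in law.

\textbf{(c) implies (a).} Let $\cG$ be stable and take $\Theta=\cG$. The \emph{profile} of a menu $K$ is the function $\sigma\mapsto\max_K\sigma$ on $\cG$. Write $\sum_ip_iK_i:=\{\sum_ip_i\mu_i:\mu_i\in K_i\}$.

The profile of $\sum_ip_iK_i$ depends only on the $p_i$ and the profiles of the $K_i$. It suffices to check this when $K_1$ is replaced by a menu $K_1'$ with the same profile, and $p_1<1$. Given $\rho\in\cG$ and $\mu_i\in K_i$, let $\sigma\in\cG$ be a conditional of $\rho$ at $(p_1,\mu_1,\nu)$, where $(1-p_1)\nu=\sum_{i>1}p_i\mu_i$. Some $\mu_1'\in K_1'$ has $\sigma(\mu_1')\ge\sigma(\mu_1)$. By \eqref{eq:cond}, substituting it for $\mu_1$ does not decrease $\rho$. The reverse inequality follows by symmetry.

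Define $\B(r;(p_i,f_i)_i)$ to be $r$ plus the profile of $\sum_ip_iK_i$, for any menus $K_i$ with profiles $f_i$. Set it to zero if no such menus exist. The laws attainable by deterministic policies from $(t,s)$ form a menu $K_t(s)$. It is the union over $a$ of the translates of $\sum_{s'}Q(s'|s,a)K_{t+1}(s')$ by $r_t(s,a)$. Backward induction gives the Bellman equation.

Finally, the law produced by a randomized policy is a mixture of laws produced by deterministic ones, since all random choices can be drawn in advance. For measures that are quasiconvex in law, the two classes therefore have the same optimal values.
\end{proof}

\section{Classification for Deterministic Policies}\label{sec:det}

Throughout this section, $\cG$ is a stable set and $\rho\in\cG$. Given positive probabilities $q_1,\dots,q_n$, we regard $\rho$ as the function $\rho(y):=\rho(\sum_iq_i\delta_{y_i})$ on $\R^n$. For $x\in\R^n$ and a nonempty index set $I$, stability provides $\sigma\in\cG$ such that
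\begin{equation}\label{eq:condvec}
\sigma(y_I)\ge\sigma(x_I)\ \text{ and }\ y=x\text{ outside }I\quad\Longrightarrow\quad\rho(y)\ge\rho(x).
\end{equation}
Here $\sigma$ is evaluated with probabilities proportional to $(q_i)_{i\in I}$, and $\sigma=\rho$ if $I$ contains all indices. We call $\sigma$ a \emph{conditional on $I$ at $x$}.

\subsection{Supporting Weights}

The first lemma removes one outcome. Homogeneity turns the implication \eqref{eq:condvec} into a linear inequality.

\begin{lemma}\label{lem:peel}
Let $n\ge2$, let $I$ contain all indices except $j$, and let $\sigma$ be a conditional on $I$ at $x$.
\begin{enumerate}[label=(\roman*)]
\item If $x_j=\sigma(x_I)$, then $\rho(x)=x_j$.
\item If $x_j\ne\sigma(x_I)$, there is $t\in[0,1]$ such that
\begin{equation}\label{eq:peel}
\rho(y)\ge ty_j+(1-t)\sigma(y_I)
\end{equation}
whenever $(y_j-\sigma(y_I))(x_j-\sigma(x_I))>0$, with equality at $y=x$.
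\end{enumerate}
\end{lemma}
\begin{proof}
Write $m=\rho(x)$ and $m'=\sigma(x_I)$.

(i) Applying \eqref{eq:condvec} to $m'+\lambda(x-m')$ gives $m'+\lambda(m-m')\ge m$ for all $\lambda>0$. Hence $m=m'$.

(ii) Put $t:=(m-m')/(x_j-m')$ and $\lambda:=(y_j-\sigma(y_I))/(x_j-m')>0$. The vector $y':=m'+(y-\sigma(y_I))/\lambda$ has $y'_j=x_j$ and $\sigma(y'_I)=m'$. So $\rho(y')\ge m$, which rearranges to \eqref{eq:peel}. Lowering $x_j$ slightly, or lowering all of $x_I$ by a small constant, does not increase $\rho$. By \eqref{eq:peel}, this gives $t\ge0$ and $1-t\ge0$.
\end{proof}

Let $C:=\{y\in\R^n:y_1>\dots>y_n\}$. A probability vector $w$ \emph{supports} $\rho$ at $x\in C$ if $\rho(y)\ge w\cdot y$ on $\overline C$, with equality at $x$.

\begin{lemma}\label{lem:support}
Every $\rho\in\cG$ has a supporting vector at every $x\in C$. In particular, $\rho$ is convex on $\overline C$.
\end{lemma}
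\begin{proof}
We use induction on $n$; the case $n=1$ is trivial. Take $j=n$ in Lemma \ref{lem:peel}. Every $y\in C$ satisfies $y_n<y_{n-1}\le\sigma(y_I)$, so \eqref{eq:peel} holds throughout $C$. If $w'$ supports $\sigma$ at $x_I$, then $((1-t)w',t)$ supports $\rho$ at $x$. The inequality and the convexity extend to $\overline C$ by continuity.
\end{proof}

The next lemma concerns two tied outcomes. The more likely one receives at least half of their total weight when it is raised, unless the tie occurs exactly at the value of $\rho$.

\begin{lemma}\label{lem:tie}
Let $n=3$ and $\{a,b,c\}=\{1,2,3\}$, with $q_a\ge q_b$. Suppose that $x_a=x_b\ne x_c$ and $\rho(x)\ne x_a$. Put $\omega:=(\rho(x)-x_c)/(x_a-x_c)$. Then $\rho(x+\varepsilon e_a)\ge\rho(x)+\varepsilon\omega/2$ for all small $\varepsilon>0$.
\end{lemma}
\begin{proof}
Take $j=a$ in Lemma \ref{lem:peel}. Part (i) shows that $x_a\ne\sigma(x_I)$, so \eqref{eq:peel} holds near $x$. Since $x_b\ne x_c$, (R1) and (R2) show that near $x_I$ the function $\sigma$ is a fixed convex combination of its two arguments. Hence there is a probability vector $\ell$ with $\rho(y)\ge\ell\cdot y$ near $x$ and $\rho(x)=\ell\cdot x$. The equality gives $\ell_a+\ell_b=\omega$.

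Since $q_a\ge q_b$, the law of $x+\varepsilon e_a$ stochastically dominates that of $x+\varepsilon e_b$. Therefore $\rho(x+\varepsilon e_a)\ge\rho(x)+\varepsilon(\ell_a\vee\ell_b)$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $n=3$ and let $w$ support $\rho\in\cG$ at $x\in C$.
\begin{enumerate}[label=(\roman*)]
\item If $w_1>0$ and $q_2\ge q_3$, then $w_2\ge w_3$.
\item If $w_1=0$ and $q_1\ge q_2$, then $w_2w_3=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (R2), assume $x=(1,s,0)$ with $0<s<1$.

(i) The function $f(u):=\rho(1,u,0)$ is convex on $[0,1]$. It satisfies $f(u)\ge w_1+w_2u$, with equality at $s$. In particular $f(0)>0$. Lemma \ref{lem:tie} at $(1,0,0)$, with $(a,b)=(2,3)$, gives $f'(0+)\ge k:=(1-f(0))/2$. By convexity, $f(s)\ge f(0)+ks$ and $w_2\ge k$. Thus
\[
1-w_3=w_1+w_2=f(s)+(1-s)w_2\ge f(0)+k=1-k,
\]
and $w_3\le k\le w_2$.

(ii) Suppose $w_2,w_3>0$. For $u\in[s,1]$,
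\[
w_2s\le\rho(u,s,0)\le\rho(1,s,0)=w_2s .
\]
So $\rho(u,s,0)$ is constant on $[s,1]$, and its value $w_2s$ differs from $s$. Lemma \ref{lem:tie} at $(s,s,0)$, with $(a,b)=(1,2)$ and $\omega=w_2>0$, says that it increases. This is a contradiction.
\end{proof}

Conditioning on three outcomes transfers these restrictions to any $n$.

\begin{lemma}\label{lem:gradient}
Suppose that $q_1=\max_iq_i$ and that $\rho$ is differentiable at $x\in C$. Then $w:=\nabla\rho(x)$ supports $\rho$ at $x$. Moreover, either $w$ is a unit vector, or
\begin{equation}\label{eq:ordered}
w_j\ge w_k\qquad\text{whenever }1<j<k\text{ and }q_j\ge q_k .
\end{equation}
\end{lemma}
\begin{proof}
The supporting vector of Lemma \ref{lem:support} must equal the gradient.

Let $1<j<k$ and $I=\{1,j,k\}$. Let $\sigma$ be a conditional on $I$ at $x$, and let $w'$ support $\sigma$ at $x_I$. If $d\in\R^I$ and $w'\cdot d\ge0$, then $\sigma(x_I+\varepsilon d)\ge\sigma(x_I)$ for small $\varepsilon>0$. By \eqref{eq:condvec}, $w_I\cdot d\ge0$. It follows that $w_I$ is a non-negative multiple of $w'$.

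Suppose that $w$ is not a unit vector. If $w_1=0$, choose $1<j<k$ with $w_j,w_k>0$. Then $w'$ contradicts Lemma \ref{lem:three}(ii). Hence $w_1>0$, and Lemma \ref{lem:three}(i), applied to $w'$ for each pair $j<k$, gives \eqref{eq:ordered}.
\end{proof}

\subsection{Classification Result}

\begin{thm}\label{thm:det}
A measure $\rho\in\cR$ is decomposable for deterministic policies if and only if
\begin{equation}\label{eq:form}
\rho=V\vee\sup_{g\in G}\rho_g
\end{equation}
for a quantile $V$ and a possibly empty set $G$ of concave distortions.
\end{thm}
\begin{proof}
By Theorem \ref{thm:cond}, we must identify the members of stable sets.

\textbf{Step 1: the measures \eqref{eq:form} form a stable set.} We may replace $G$ by its pointwise closure, so the supremum is attained. Given $(p,\mu,\nu)$, there is then a distortion $g$, either $\{0,1\}$-valued or concave, with $\rho_g\le\rho$ and with equality at $p\mu+(1-p)\nu$. Every conditional of $\rho_g$ at this triple is a conditional of $\rho$. Lemma \ref{lem:aux} provides one of the form \eqref{eq:form}.

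Conversely, let $\rho$ belong to a stable set and fix $\mu\in\cP$. Steps 2 and 3 construct a distortion $g$, either $\{0,1\}$-valued or concave, such that
\begin{equation}\label{eq:tight}
\rho_g\le\rho\ \text{ on }\cP,\qquad\rho_g(\mu)=\rho(\mu).
\end{equation}

\textbf{Step 2: approximate supporting distortions.} Let $z_1>\dots>z_m$ be the atoms of $\mu$, and put $\tau_l:=\mu[z_l,\infty)$. For an integer $N\ge1/\tau_1$, list the numbers $i/N$ $(0\le i\le N)$ and $\tau_l$ together as $0=t_0<t_1<\dots<t_n=1$. Put $q_i:=t_i-t_{i-1}$. Call the index $i$ \emph{full} if $q_i=1/N$. The index $1$ is full, and at most $2m$ indices are not.

For $\nu\in\cP$, define $y(\nu)\in\overline C$ by $y_i(\nu):=\max\{z:\nu[z,\infty)\ge t_i\}$. The law of $y(\nu)$ under $q$ is stochastically dominated by $\nu$. The law of $y(\mu)$ is exactly $\mu$.

A finite convex function is differentiable on a dense subset of an open convex domain \cite[Theorem 25.5]{Rock}. So we can choose a point of differentiability $x\in C$ with $\|x-y(\mu)\|_\infty\le1/N$. Put $w:=\nabla\rho(x)$ and
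\[
g_N(t):=\sum_{i:\,t_i\le t}w_i .
\]
Then $\rho_{g_N}(\nu)=w\cdot y(\nu)\le\rho(y(\nu))\le\rho(\nu)$ for every $\nu\in\cP$. Also,
\[
\rho_{g_N}(\mu)\ge w\cdot x-1/N=\rho(x)-1/N\ge\rho(\mu)-2/N .
\]

\textbf{Step 3: passing to the limit.} By Lemma \ref{lem:gradient} and Helly's selection theorem, there is a subsequence along which $g_N$ converges pointwise to a distortion $g$, and along which $w$ is always a unit vector or always satisfies \eqref{eq:ordered}. The limit satisfies \eqref{eq:tight}. In the first case, $g$ is $\{0,1\}$-valued.

In the second case, fix $0<a<b\le1$ and let $c=(a+b)/2$. The constants below do not depend on $N$. An index $k$ with $t_k>a$ is preceded by at least $aN-O(1)$ full indices $j>1$. Each has $w_j\ge w_k$, so $w_k=O(1/N)$.

Each of the sets $\{i:t_i\in(a,c]\}$ and $\{i:t_i\in(c,b]\}$ contains $N(b-a)/2+O(1)$ full indices and $O(1)$ others. Match all but $O(1)$ indices of the second set with distinct full indices of the first. For large $N$, \eqref{eq:ordered} gives
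\[
g_N(b)-g_N(c)\le g_N(c)-g_N(a)+O(1/N).
\]
Thus $g$ is midpoint concave on $(0,1]$. Since it is non-decreasing with $g(0)=0$, it is concave on $[0,1]$.

\textbf{Step 4.} Let $G$ be the set of concave distortions with $\rho_g\le\rho$. Let $g_0$ be the pointwise maximum of the $\{0,1\}$-valued distortions with $\rho_g\le\rho$. There is at least one, since $\min X\le\rho[X]$. The quantile $V:=\rho_{g_0}$ is the maximum of the corresponding quantiles. Now \eqref{eq:tight} gives \eqref{eq:form}.
\end{proof}

\section{Classification for Randomized Policies}\label{sec:rand}

For $1\le\kappa<\infty$, the \emph{expectile} $\ex_\kappa[X]$ is the unique solution $m$ of
\[
\kappa\,\E(X-m)_+=\E(X-m)_- .
\]
Thus $\ex_1=\E$. Quasiconvexity in law reduces the supremum in \eqref{eq:form} to an expectile, and one more conditioning step forces $\kappa=1$.

\begin{lemma}\label{lem:expectile}
If $\rho$ has the form \eqref{eq:form} and is quasiconvex in law, then $\rho$ is a quantile or $\rho=V\vee\ex_\kappa$ for some $\kappa\in[1,\infty)$.
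\end{lemma}
\begin{proof}
Assume that $G$ is nonempty. For $g\in G$, put
\[
A_g:=\lim_{t\downarrow0}\frac{g(t)}t\in[1,\infty],\qquad B_g:=\lim_{t\downarrow0}\frac{1-g(1-t)}t\in[0,1].
\]
Let $\kappa:=\sup_{g\in G}A_g/B_g\in[1,\infty]$, where division by zero gives $\infty$.

Suppose that $\E Y_+>0$ and $\kappa\E Y_+>\E Y_-$. Choose $g\in G$ with $A_g\E Y_+>B_g\E Y_-$. Let $Y_\varepsilon$ have the law of $Y/\varepsilon$ with probability $\varepsilon$, and be zero otherwise. By \eqref{eq:choquet},
\[
\lim_{\varepsilon\downarrow0}\rho_g[Y_\varepsilon]=A_g\E Y_+-B_g\E Y_->0 .
\]
For small $\varepsilon$, quasiconvexity gives $0<\rho[Y_\varepsilon]\le(\rho[Y]/\varepsilon)\vee0$. Hence $\rho[Y]>0$.

Apply this to $Y=X-m$. If $\kappa=\infty$, we obtain $\rho[X]=\max X$, which is a quantile. If $\kappa<\infty$, we obtain $\rho\ge\ex_\kappa$. In that case, for $g\in G$, concavity gives $g(t)\le A_gt$ and $1-g(1-t)\ge B_gt$. With $Y=X-\ex_\kappa[X]$,
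\[
\rho_g[Y]\le A_g\E Y_+-B_g\E Y_-\le B_g(\kappa\E Y_+-\E Y_-)=0 .
\]
So $\rho_g\le\ex_\kappa$, and $\rho=V\vee\ex_\kappa$.
\end{proof}

\begin{thm}\label{thm:rand}
A measure $\rho\in\cR$ is decomposable for randomized policies if and only if $\rho=V$ or $\rho=V\vee\E$ for a quantile $V$.
\end{thm}
\begin{proof}
These measures are quasiconvex in law, and they include the mean. They form a stable set by Lemma \ref{lem:aux} and the argument in Step 1 above. By Theorem \ref{thm:cond}, they are decomposable.

Conversely, let $\cG$ be a stable set of measures that are quasiconvex in law. By Theorem \ref{thm:det} and Lemma \ref{lem:expectile}, each member is a quantile or the maximum of a quantile and an expectile. Suppose that $\rho=V\vee\ex_\kappa\in\cG$ is not a quantile and that $\kappa>1$. We derive a contradiction.

Write $V=\rho_{g_0}$. Since $V$ is not the maximum, $g_0(p)=0$ for some $p\in(0,1)$. Put $u(z):=\kappa z_+-z_-$, and let $\mu$ be uniform on $\{3,1,-1\}$. Then
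\[
c:=\int u\,d\mu=\frac{4\kappa-1}3>\kappa .
\]
Let $\nu$ be the Dirac measure at $-pc/(1-p)$. Every law $p\mu'+(1-p)\nu$ has mass at most $p$ on $[0,\infty)$, so its $V$-value is negative. Consequently,
\[
\rho(p\mu'+(1-p)\nu)\ge0\iff\int u\,d\mu'\ge c,
\]
and $\rho(p\mu+(1-p)\nu)=0$. Let $\sigma\in\cG$ be a conditional at $(p,\mu,\nu)$, and put $m:=\sigma(\mu)$. Then
\begin{equation}\label{eq:half}
\sigma(\mu')\ge m\quad\Longrightarrow\quad\int u\,d\mu'\ge c .
\end{equation}
Taking $\mu'=\delta_m$ gives $u(m)\ge c>u(1)$, so $m>1$.

Now take $\mu':=\frac13\delta_3+\frac23\delta_0$. The value $m=\sigma(\mu)$ is attained by a quantile or an expectile that is bounded above by $\sigma$. If it is a quantile, then $m=3$, and the same quantile of $\mu'$ is $3$. If it is an expectile, then $\mu'$ has the same expectile $m$, because $\mu'$ arises from $\mu$ by averaging two atoms below $m$. In both cases $\sigma(\mu')\ge m$. But $\int u\,d\mu'=\kappa<c$, contradicting \eqref{eq:half}.
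\end{proof}

\begin{cor}\label{cor:var}
Let $\rho\in\cR$ satisfy $\rho[X]<\E X$ for at least one $X$. For either policy class, $\rho$ is decomposable if and only if it is a quantile. If it is not a quantile, there is $\delta>0$ such that no family in $\cR$ containing $\rho$ has a recursion of error $\delta$.
\end{cor}
\begin{proof}
Every measure in Theorems \ref{thm:det} and \ref{thm:rand} that is not a quantile is bounded below by the mean. The last statement follows from Theorem \ref{thm:cond}.
\end{proof}

\section{Application: Coherent and Distortion Risk Measures}\label{sec:app}

One might hope to optimize CVaR with a table that holds something other than optimal values, such as dual bounds or nested risk measures. In this section we rule that out. Call a recursion \emph{equivariant} if its one-stage outputs satisfy
\[
\hat\rho_\theta[\lambda X+c]=\lambda\hat\rho_\theta[X]+c\qquad\text{for all }\theta\in\Theta,\ \lambda>0,\ c\in\R .
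\]
These outputs need not be monotone, and they need not be the optimal values of any problem. Only one entry $\theta_0$ of the table will be required to be accurate.

\begin{example}
Let $X$ equal $2$ or $-1$ with equal probabilities. Consider $M_2(K,\frac12,\delta_2)$, first with $K$ consisting of the laws of $0$ and $2X$, and then with the law of $X$ added. Since $\hat\rho_\theta[X]\le0\vee2\hat\rho_\theta[X]$, every equivariant recursion has the same output in the two models.

Let $\rho$ be CVaR at level $\frac12$, the mean of the worst half of the outcomes. Choosing $0$, $X$ or $2X$ gives the values $0$, $\frac12$ and $0$. Randomization does not help, since CVaR is convex in the law. The two optimal values are thus $0$ and $\frac12$, and the recursion is wrong by at least $\frac14$ in one of the models.
\end{example}

The intermediate position is invisible to every entry of the table. The next theorem shows how general this obstruction is. Let $h(t):=\rho((1-t)\delta_0+t\delta_1)$.

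\begin{thm}\label{thm:equi}
Suppose that $\rho\in\cR$ is not a quantile and that $h(t)<t$ for some $t$. Then there is $\delta>0$ such that, for either policy class, every equivariant recursion has error at least $\delta$ for $\rho$ at each of its levels.
\end{thm}
\begin{proof}
Suppose that equivariant recursions of arbitrarily small error exist. We prove that $h(t)\ge t$ for all $t$.

\textbf{Step 1: a convexity property.} Fix $X$, $p$ and $\nu$. Each $\hat\rho_\theta[\lambda X+c]$ is linear in $(\lambda,c)$. Apply Lemma \ref{lem:menu}(ii) to three collinear values of $(\lambda,c)$, after rescaling all rewards into $[0,1]$, and let $\varepsilon\downarrow0$. This shows that
\begin{equation}\label{eq:ray}
(\lambda,c)\mapsto\rho\bigl(p\,\mathrm{law}(\lambda X+c)+(1-p)\nu\bigr)\quad\text{is quasiconvex on }\{\lambda>0\}.
\end{equation}

We use the vector notation of Section \ref{sec:det} and deduce the following.
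\begin{quote}
$(*)$ Let $y^0,y^1\in\R^n$. Suppose that, outside one coordinate $j$, $y^1$ is an increasing affine image of $y^0$. Suppose also that the numbers $d_i:=y^i_j-\rho(y^i)$ are both positive or both negative. Then $\rho(ay^0+(1-a)y^1)\le a\rho(y^0)+(1-a)\rho(y^1)$ for $a\in[0,1]$.
\end{quote}
Indeed, the vectors $(y^i-\rho(y^i))/|d_i|$ have value zero and the same $j$th coordinate. By \eqref{eq:ray}, $\rho\le0$ on the segment between them. Their combination with weights proportional to $a|d_0|$ and $(1-a)|d_1|$ gives $(*)$.

For $t,q>0$ with $t+q<1$, let $f(s):=\rho(1,s,0)$, with probabilities $(t,q,1-t-q)$. Then $f(0)=h(t)$, $f(1)=h(t+q)$, and $f(s)/s\to h(q)$ as $s\to\infty$.

\textbf{Step 2: $h>0$ on $(0,1]$.} Suppose that $h(t+q)<1$. By $(*)$ with $j=1$, $f$ is convex on $(0,1]$. For $s>h(t+q)$ we have $f(s)\le(s\vee1)h(t+q)<s$. So, by $(*)$ with $j=2$, $f$ is convex on $(h(t+q),\infty)$. These intervals overlap, so $f$ is convex on $[0,\infty)$. Comparing slopes,
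\begin{equation}\label{eq:subadd}
h(t+q)-h(t)\le h(q).
\end{equation}

Suppose that $h$ were $\{0,1\}$-valued, and put $m:=\rho_h[X]$. Applying $\rho$ to
\[
\min X+(m-\min X)\mathbf 1_{\{X\ge m\}}\le X\le m+(\max X-m)\mathbf 1_{\{X>m\}}
\]
would give $\rho[X]=m$, and $\rho$ would be a quantile. Hence $0<h(t^*)<1$ for some $t^*$. By \eqref{eq:subadd}, $h(2^{-i}t^*)>0$ for all $i$. Since $h$ is non-decreasing, the claim follows.

\textbf{Step 3: splitting the lower outcome.} Fix $t\in(0,1)$ and an integer $k\ge2$, and take $q=(1-t)/k$. Fix $0<\eta<L<h(t)$. Consider one outcome of probability $t$ and $k$ outcomes of probability $q$. Let $y^i$ equal $1$ on the first outcome, $\eta$ on the next $i$, and $0$ on the rest. Then $\rho(y^k)-\rho(y^0)=\eta(1-h(t))$.

As one zero coordinate of $y^i$ rises from $0$ to $L$, it stays below $h(t)\le\rho$. By $(*)$, $\rho$ is convex along this segment. Its value is at least $f(0)$ at the start and at most $f(L)+\eta$ at the end. Hence
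\[
\rho(y^{i+1})-\rho(y^i)\le\frac\eta L\bigl(f(L)+\eta-f(0)\bigr).
\]
Sum over $i$, divide by $\eta$, and let $\eta\downarrow0$. We obtain $(f(L)-f(0))/L\ge(1-h(t))/k$.

Since $h(t)>0$, property $(*)$ with $j=3$ and continuity show that $f$ is convex on $[0,1]$. Thus $f(1)-f(0)\ge(1-h(t))/k$, that is,
\begin{equation}\label{eq:step}
1-h\Bigl(t+\frac{1-t}k\Bigr)\le\Bigl(1-\frac1k\Bigr)(1-h(t)).
\end{equation}

\textbf{Step 4.} Let $0<t_0<t<1$, and define $t_i$ by $1-t_i=(1-1/k)^i(1-t_0)$. Choose $i$ with $t_i\le t<t_{i+1}$. Iterating \eqref{eq:step},
\[
1-h(t)\le1-h(t_i)\le\Bigl(1-\frac1k\Bigr)^i\le\frac{1-t}{(1-1/k)(1-t_0)} .
\]
Letting $k\to\infty$ and $t_0\downarrow0$ gives $h(t)\ge t$, contrary to the hypothesis.
\end{proof}

\begin{cor}
The conclusion of Theorem \ref{thm:equi} holds for
\begin{enumerate}[label=(\roman*)]
\item every coherent $\rho\in\cR$ other than the mean and the worst case;
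\item every $\rho_g$ such that $g$ is not $\{0,1\}$-valued and $g(t)<t$ for some $t$.
\end{enumerate}
\end{cor}
\begin{proof}
In (ii), $h=g$. For (i), let $\rho$ be coherent. If $\rho$ were a quantile other than the worst case, take a partition into $k$ equally likely events $A_i$, with $k$ large. Then $\rho[-\mathbf 1_{A_i}]=0$ for all $i$, and superadditivity gives $\rho[-1]\ge0$, which is false.

Suppose next that $h(t)\ge t$ for all $t$. Every $X$ is a constant plus a non-negative combination of indicators, so superadditivity gives $\rho\ge\E$. Then $\rho[X]\le-\rho[-X]\le\E X$, and $\rho=\E$.
\end{proof}

Part (i) includes CVaR, EVaR, the coherent expectiles and the spectral risk measures, apart from the two stated exceptions. Part (ii) includes the average of $\VaR_\alpha$ over any band $a<\alpha<b<1$, such as the buffered quantile of \cite{AZK}. Smoothing VaR in this way, however slightly, destroys its risk-level Bellman equation.

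\section{Beyond Positive Homogeneity}\label{sec:beyond}

Homogeneity cannot be omitted from the classifications, since the entropic risk measure has a Bellman equation with a single level. For continuous functionals, however, every Bellman equation reduces to expected utility in the following sense.

\begin{thm}\label{thm:utility}
Let $(\rho_\theta)$ be a family of real functions on $\cP$ that has a Bellman equation for randomized policies. Let $Z\subset\R$ be finite, and suppose that each $\rho_\theta$ is continuous on $\cP(Z)$. Then there is a set $\cU$ of functions $u:Z\to\R$ such that, for all menus $K,K'\subset\cP(Z)$,
\[
\max_K\rho_\theta=\max_{K'}\rho_\theta\ \text{ for all }\theta\iff\max_{\mu\in K}\int u\,d\mu=\max_{\mu\in K'}\int u\,d\mu\ \text{ for all }u\in\cU .
\]
\end{thm}
\begin{proof}
Write $K\sim K'$ for the left-hand condition. The models $M_1$ show that $\hat\rho_\theta=\rho_\theta$ and that each $\rho_\theta$ is quasiconvex in law. The models $M_2$ then show that $K\sim K'$ implies
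\begin{equation}\label{eq:mix}
\max_{\mu\in K}\rho_\theta(p\mu+(1-p)\nu)=\max_{\mu\in K'}\rho_\theta(p\mu+(1-p)\nu)\quad\text{for all }\theta,p,\nu .
\end{equation}
Let $\cU$ be the set of all $u$ whose maximal expectation is the same on any two equivalent menus. We must show that $\cU$ distinguishes inequivalent menus.

Suppose that $\max_K\rho_\theta<c<\rho_\theta(\mu)$ for some $\mu\in K'$. The set $D:=\{\rho_\theta\le c\}\cap\cP(Z)$ is compact and convex, contains $K$, and excludes $\mu$. By continuity it has full dimension in $\cP(Z)$. Such a set is the intersection of its tangent half-spaces, meaning those that are the unique supporting half-space at some boundary point \cite[Theorem 18.8]{Rock}.

So there is $\nu\in D$ whose unique supporting half-space $\{\mu':\int u\,d\mu'\le\int u\,d\nu\}$ excludes $\mu$. The point $\nu$ lies on no facet of $\cP(Z)$, since otherwise this half-space would contain $\cP(Z)$. The function $u$ distinguishes $K$ from $K'$. It remains to show that $u\in\cU$.

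If not, there are menus $L\sim L'$ and a law $\eta\in\cP(Z)$ with
\[
\max_{\mu'\in L}\int u\,d\mu'<\int u\,d\eta<\max_{\mu'\in L'}\int u\,d\mu' .
\]
For small $p>0$, the measure $\nu_p:=(\nu-p\eta)/(1-p)$ belongs to $\cP(Z)$, and
\[
p\mu'+(1-p)\nu_p=\nu+p(\mu'-\eta).
\]
The tangent cone of $D$ at $\nu$ is a half-space. For $\mu'\in L$, the direction $\mu'-\eta$ lies in its interior, so this point is in $D$ for small $p$. For a maximizer $\mu'\in L'$, the point is outside $D$. This contradicts \eqref{eq:mix} for $L$ and $L'$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The VaR Bellman equation has a converse. Among positively homogeneous risk measures that value some lottery below its mean, quantiles are the only ones that can be optimized by dynamic programming over risk levels. No change of operator or enlargement of the set of levels repairs the coherent decompositions. An exact table for a nontrivial coherent measure must hold quantities that do not transform like money, as the accumulated-reward method does.

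Two questions remain. We have not described the families that are neither homogeneous nor continuous. It would also be useful to know the best constant $\delta$ in Theorem \ref{thm:equi} for standard measures, since it limits the accuracy of every equivariant algorithm of the form \eqref{eq:rec}.

\appendix
\section{Auxiliary Lemma}

\begin{lemma}\label{lem:aux}
Fix $(p,\mu,\nu)$.
\begin{enumerate}[label=(\roman*)]
\item Every quantile has a conditional that is a quantile.
\item If $g$ is concave, then $\rho_g$ has a conditional $\rho_{g'}$ with $g'$ concave. The mean is a conditional of the mean.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $c:=V(p\mu+(1-p)\nu)$ and $t:=\mu[c,\infty)$. Every $\mu'$ with $\mu'[c,\infty)\ge t$ satisfies $V(p\mu'+(1-p)\nu)\ge c$. If $t=0$, any quantile is a conditional. Otherwise take $\sigma:=\VaR_{1-t}$. Then $\sigma(\mu)\ge c$, so $\sigma(\mu')\ge\sigma(\mu)$ implies $\mu'[c,\infty)\ge t$.

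(ii) The statement about the mean is immediate. Let $z_1>\dots>z_m$ be the atoms of $\mu$. Put $\tau_0:=0$, $\tau_l:=\mu[z_l,\infty)$ and $b_l:=(1-p)\nu(z_l,\infty)$. Define $H$ on $[0,1]$ by $H(0)=0$ and
\[
H(t)-H(\tau_{l-1})=g(pt+b_l)-g(p\tau_{l-1}+b_l),\qquad t\in[\tau_{l-1},\tau_l].
\]
The increments of $g$ over intervals of a given length do not increase as the interval moves right. Since the $b_l$ are non-decreasing, $H$ is non-decreasing and concave.

Fix $z\in\R$. Write $\mu(z,\infty)=\tau_l$ and $b:=(1-p)\nu(z,\infty)$. Then $b_i\le b$ for $i\le l$, and $b_i\ge b$ for $i>l$. Comparing increments on each side of $\tau_l$ gives
\[
g(pt+b)-g(p\tau_l+b)\ge H(t)-H(\tau_l)\qquad\text{for all }t\in[0,1].
\]
Take $t=\mu'(z,\infty)$ and integrate over $z$. By \eqref{eq:choquet},
\[
\rho_g(p\mu'+(1-p)\nu)-\rho_g(p\mu+(1-p)\nu)\ge\int_\R\bigl(H(\mu'(z,\infty))-H(\mu(z,\infty))\bigr)\,dz .
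\]
If $H(1)>0$, the right-hand side equals $H(1)(\rho_{g'}(\mu')-\rho_{g'}(\mu))$ with $g':=H/H(1)$. If $H(1)=0$, it vanishes, and any concave $g'$ will do.
\end{proof}

\end{document}
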